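# The spectral gap of Brownian motion with random jumps from the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian motion in a bounded open set $D\subset\mathbb R^d$ is restarted from a probability measure $\nu$ whenever it reaches the boundary. We prove that its spectral gap $\gamma$ and the principal Dirichlet eigenvalue $\lambda_0$ satisfy
$$c/d^2\le \gamma/\lambda_0\le 1+C/d$$
for every $D$ and every $\nu$. Both orders in $d$ are optimal. We also prove a uniform mixing bound and a Weyl law for every $\nu$. In every dimension $d\ge2$, the leading eigenvalues can be placed almost arbitrarily around $\lambda_0$. These results settle Questions 1–3 of Ben-Ari and Pinsky for Brownian motion.

## 1. Introduction

Let $D\subset\mathbb R^d$ be nonempty, bounded and open, and let $\nu$ be a Borel probability measure on $D$. Run Brownian motion with generator $\Delta$, and restart it independently with law $\nu$ at each exit from $D$. Let $Q_t$ be the resulting semigroup and $\mu$ its invariant law. The associated eigenvalue problem is
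$$-\Delta f=zf,\qquad f|_{\partial D}=\int f\,d\nu .\tag{1}$$
Section 2 gives its meaning for irregular $D$. The *spectral gap* is
$$\gamma(\nu)=\inf\{\operatorname{Re}z: z\ne0\text{ is an eigenvalue of (1)}\}.$$
Let $0<\lambda_0\le\lambda_1\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ on $D$.

Ben-Ari and Pinsky [1] asked the following questions about Brownian motion and more general diffusions. We use the opposite sign convention to theirs.

1. Is the nonzero eigenvalue with smallest real part always real?
2. Is $\gamma(\nu)>\lambda_0$ for all $\nu$?
3. Can $\gamma(\nu)$ be bounded above in terms of the Dirichlet eigenvalues?

### Previous results

- On an interval, $\gamma(\nu)=\lambda_1$ for every $\nu$. This combines [1] with a theorem of Leung, Li and Rakesh [2]. Kolb and Wübker [3] gave a coupling proof. They also proved continuity of the gap in $\nu$, which was Question 4 of [1].
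- In higher dimensions, $\gamma=\lambda_1$ for the quasi-stationary measure, and $\lambda_0<\gamma\le\lambda_1$ for the uniform measure [1]. Non-real eigenvalues occur in the three-dimensional ball, but those found in [2] do not determine the gap.
- Kolb and Wübker [4] answered Questions 1 and 2 negatively for a one-dimensional diffusion with large drift.
- Krejčiřík, Lotoreichik, Pankrashkin and Tušek [5] proved completeness of the root vectors when $\nu$ has an $L^2$ density. They obtained spectral enclosures for perturbations of the two special measures above. They list Question 1 as open for driftless divergence-form operators. They also note that, in their generality, even the existence of a nonzero eigenvalue had not been proved.

For $d\ge2$, I know of no earlier quantitative bound on the gap, in either direction, that is valid for all $\nu$.

### New results

Below, $c,C$ are positive absolute constants, and $c_d,C_d$ depend only on $d$. For functions on $D$, the norm $\|\cdot\|$ is the supremum norm.

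**Theorem 1.** For all $d$, $D$ and $\nu$,
$$\frac{c}{d^2}\,\lambda_0\le\gamma(\nu)\le\Big(1+\frac Cd\Big)\lambda_0.\tag{2}$$
Both orders in $d$ are optimal. Moreover, for all $t\ge0$,
$$e^{-(1+C/d)\lambda_0t}\le\sup_{\|g\|\le1}\|Q_tg-\mu(g)\|\le C_d\,e^{-c\lambda_0t/d^2}.\tag{3}$$

Thus in a fixed dimension the mixing time is comparable to $1/\lambda_0$, whatever the domain and the jump measure. The upper bound in (2) answers Question 3, and the lower bound is the correct substitute for Question 2.

Let $N_D(r)=\#\{j:\lambda_j\le r\}$. Let $N_\nu(r)$ count the eigenvalues of (1) with $0<|z|\le r$, with algebraic multiplicity.

**Theorem 2.** For all $D$, $\nu$, $r>0$ and $0<\varepsilon\le\frac14$,
$$N_D\big((1+\varepsilon)^{-2}r\big)-\frac{C_d}{\varepsilon}\log\frac1\varepsilon\le N_\nu(r)\le N_D\big((1+\varepsilon)^2r\big)+\frac{C_d}{\varepsilon}\log\frac1\varepsilon .$$

In particular, $N_\nu$ obeys the same Weyl law as $N_D$, uniformly in $\nu$. If $d\ge3$ and $N_D(r)=\alpha r^{d/2}-\beta r^{(d-1)/2}+o(r^{(d-1)/2})$, then $N_\nu$ has the same two-term expansion: take $\varepsilon=r^{-3/4}$.

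On a smooth connected domain, (1) has no eigenvalue in $(0,\lambda_0]$ by [1]. Up to arbitrarily small errors, this and conjugation symmetry are the only restrictions on the differences $z-\lambda_0$ for the leading eigenvalues.

**Theorem 3.** Let $d\ge2$. Let $Z$ be a finite, possibly empty, conjugation-invariant multiset in $\mathbb C\setminus(-\infty,0]$. Let $K>0$ exceed the real parts of its points, and let $\eta>0$ and $k\in\mathbb N$. There are a smooth bounded domain $D\subset\mathbb R^d$, diffeomorphic to a ball, and a measure $\nu$ with smooth density, such that:

- $\lambda_k-\lambda_0<\eta$;
- the nonzero eigenvalues with $\operatorname{Re}z<\lambda_0+K$, counted with multiplicity, can be matched bijectively with the points of $\lambda_0+Z$, with errors less than $\eta$.

If $Z$ has a point with negative real part, one can also arrange that $\gamma(\delta_x)<\lambda_0$ for some $x\in D$.

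Taking $Z=\{-1\pm i\}$ answers Questions 1 and 2 negatively for Brownian motion in a smooth simply connected planar domain, even with a deterministic restart point. Taking $Z=\varnothing$ shows that no inequality $\gamma\le\lambda_k$ holds with a fixed $k$.

**Theorem 4.** Replace $\Delta$ by $L=\rho^{-1}\nabla\cdot(\mathsf a\nabla)$. Assume that $\rho$ and the symmetric matrix $\mathsf a$ are $C^2$ on $\mathbb R^d$, with $\kappa^{-1}\le\rho\le\kappa$ and $\kappa^{-1}I\le \mathsf a\le\kappa I$. Then $\gamma(\nu)/\lambda_0$ lies between two positive constants depending only on $d$ and $\kappa$. Theorem 2 holds with a constant depending only on $d$ and $\kappa$.

This covers all the self-adjoint operators of [1]. The example in [4] shows that the lower constant must depend on $\kappa$.

## 2. The characteristic function

Let $X$ be Brownian motion, $\tau$ its exit time from $D$, and $P_t=e^{-tH}$ the killed semigroup, where $H=-\Delta$ with Dirichlet conditions. Put
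$$G=H^{-1},\qquad R(z)=(H-z)^{-1},\qquad T=\|G\|=\sup_x E_x\tau\ge1/\lambda_0 .$$

The operator $P_t$ is compact on $L^2(D)$ and maps $L^2(D)$ boundedly into $C_b(D)$. Also $\|G-P_tG\|\le t$. Hence $G$ is compact on $C_b(D)$, with the same eigenvalues and multiplicities as on $L^2(D)$.

Define an operator $A$ in $C_b(D)$ by
$$A(\alpha+Gg)=g\qquad\text{for }\alpha\in\mathbb C,\ g\in C_b(D),\ \nu(Gg)=0 .$$
It acts as $-\Delta$, and on a smooth domain its eigenvalue problem is exactly (1). For general $D$ we take this as the definition of (1). The invariant law is $\mu(g)=\nu(Gg)/\nu(G1)$.

As in [1, 5], the central object is the meromorphic function $u(z)=\nu(R(z)1)$. For $\operatorname{Re}z<\lambda_0$,
$$u(z)=E_\nu\int_0^\tau e^{zt}\,dt,\qquad 1+zu(z)=E_\nu e^{z\tau}.\tag{4}$$
Let $m_\nu(z)$ and $m_D(z)$ be the algebraic multiplicities of $z$ for $A$ and $H$. We discard the trivial eigenvalue by setting $m_\nu(0)=0$.

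**Lemma 5.** For every $z\in\mathbb C$, $\operatorname{ord}_z u=m_\nu(z)-m_D(z)$.

*Proof.* The case $z=0$ holds because $u(0)>0$. The range of $A$ is $\ker\mu$, and on $\ker\mu$ the operator $A$ has inverse $Bg=Gg-\mu(Gg)$. Since $B$ maps all of $C_b(D)$ into $\ker\mu$, the number $m_\nu(z)$ is the multiplicity of $1/z$ for $B$.

Now $B$ is a rank-one perturbation of $G$. Its perturbation determinant at $1/z$ is
$$1+z\mu\big(G(I-zG)^{-1}1\big)=\mu\big((I-zG)^{-1}1\big)=u(z)/u(0).$$
By the Weinstein–Aronszajn formula [6, Theorem IV.6.2], the order of this determinant is the difference of the algebraic multiplicities. ∎

By (4), there are no eigenvalues with $\operatorname{Re}z<0$ and none in $(0,\lambda_0)$.

For real $z_0<\lambda_0$, the operator $R(z_0)$ preserves positivity. The resolvent identity therefore gives
$$|\nu(R(z)g)|\le u(z_0)\big(1+|z-z_0|\,\|R(z)\|\big)\|g\|.\tag{5}$$
This relative bound is what makes our estimates uniform in $\nu$. We combine it with an estimate proved by the exponential weight method of Combes–Thomas and Davies.

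**Lemma 6.** If $0<\delta\le s$, $|z|\le s$ and $\operatorname{dist}(z,\operatorname{spec}H)\ge\delta$, then
$$\|R(z)\|\le 20\,\delta^{-1}\big(12\sqrt d\,s/\delta\big)^{d/2}.$$

*Proof.* By scaling, assume $s=1$. Fix $x\in D$ and $g$ with $\|g\|\le1$. Put $\alpha=\delta/12$, $\psi(y)=\alpha|y-x|$ and $W=e^{-\psi}R(z)g$. For $\chi\in H^1_0(D)$,
$$\int(\nabla W+W\nabla\psi)\cdot(\nabla\bar\chi-\bar\chi\nabla\psi)-z\int W\bar\chi=\int e^{-\psi}g\bar\chi .$$
The terms containing $\nabla\psi$ total at most $2\alpha\|W\|_{H^1}\|\chi\|_{H^1}$. The norm of $R(z):H^{-1}\to H^1_0$ is $\sup_j(\lambda_j+1)/|\lambda_j-z|\le3/\delta$. Hence
$$\|W\|_{H^1}\le3\delta^{-1}\|e^{-\psi}\|_2+\tfrac12\|W\|_{H^1}.$$
The inequality $|y|\ge d^{-1/2}\sum|y_i|$ gives $\|e^{-\psi}\|_2\le(\sqrt d/\alpha)^{d/2}$.

Let $k_t$ be the free heat kernel. Since $2\alpha|y|\le|y|^2/4+4\alpha^2$, we have $\|k_1e^{\alpha|\cdot|}\|_2\le1$. By domination and Cauchy–Schwarz,
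$$|P_1R(z)g(x)|\le\|W\|_2\le6\delta^{-1}(12\sqrt d/\delta)^{d/2}.$$
Finally, use $R(z)=\int_0^1e^{zt}P_t\,dt+e^zP_1R(z)$. ∎

## 3. Counting eigenvalues

Theorem 2 is the case $a=0$ of the following proposition.

**Proposition 7.** Let $0\le a\le\lambda_0$, $b>0$ and $0<\varepsilon\le\frac14$. Put
$$n_\nu(r)=\sum_{|z-a|\le r}m_\nu(z),\qquad n_D(r)=\sum_{|z-a|\le r}m_D(z),\qquad M=d\log\big(2d(1+a/b)\big).$$
Then both $n_D(b)-n_\nu((1+\varepsilon)^2b)$ and $n_\nu(b)-n_D((1+\varepsilon)^2b)$ are at most $CM\varepsilon^{-1}\log(1/\varepsilon)$.

*Proof.* The function $f(w)=u(a+bw^2)/u(a-b)$ is even and meromorphic. Its poles are real, and $f(i)=1$.

For real $t$ we have $|w^2-t^2|\ge(\operatorname{Im}w)^2$. So we may apply Lemma 6 with $\delta=b(\operatorname{Im}w)^2$ and $s=a+b|w|^2$. Writing $q=(1+|w|)/|\operatorname{Im}w|$, we get from (5)
$$|f(w)|\le21q^2\big(12\sqrt d\,(1+a/b)q^2\big)^{d/2},\qquad\text{so}\qquad\log|f(w)|\le CM\log(2q).\tag{6}$$

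Fix $0<\eta\le\frac12$. On $\operatorname{Im}w\ge\eta$, the function $f$ is holomorphic and of polynomial growth. Let $w_j$ be its zeros in $\operatorname{Im}w>\eta$. The Poisson–Jensen inequality at $i$ reads
$$\frac12\sum_j\log\Big(1+\frac{4(1-\eta)(\operatorname{Im}w_j-\eta)}{|w_j-i|^2}\Big)\le\frac{1-\eta}\pi\int_{\mathbb R}\frac{\log|f(x+i\eta)|}{x^2+(1-\eta)^2}\,dx .$$
By (6), the positive part of $\log|f|$ contributes at most $CM\log(1/\eta)$ to the right side. The left side is nonnegative. So both the left side and the contribution of the negative part obey the same bound. Therefore
$$\int_{-2}^2\big|\log|f(x+i\eta)|\big|\,dx+\sum_{|w_j|\le2}(\operatorname{Im}w_j-\eta)\le CM\log(1/\eta).\tag{7}$$
By evenness, the corresponding estimate holds in the lower half-plane.

Let $\sigma_\nu$ be the measure that, for each $z$, puts mass $m_\nu(z)$ at each of the two roots of $a+bw^2=z$. A double root counts twice. Define $\sigma_D$ in the same way from $m_D$; it is supported on $\mathbb R$. Lemma 5 says that
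$$\Delta\log|f|=2\pi(\sigma_\nu-\sigma_D).$$

Put $E=M\varepsilon^{-1}\log(1/\varepsilon)$. Taking $\eta=\varepsilon/2$ in (7) gives
$$\sigma_\nu\{|w|\le2,\ |\operatorname{Im}w|>\varepsilon\}\le CE .$$
Choose a smooth function $0\le\theta\le1$ with $|\Delta\theta|\le C\varepsilon^{-2}$. Require that it equal $1$ on $\{|w|\le1,\ |\operatorname{Im}w|\le\varepsilon\}$ and be supported in $\{|w|\le1+\varepsilon,\ |\operatorname{Im}w|\le2\varepsilon\}$. Integrating (7) over $0<\eta<2\varepsilon$ gives
$$|\sigma_\nu(\theta)-\sigma_D(\theta)|=\frac1{2\pi}\Big|\int\log|f|\,\Delta\theta\Big|\le CE .$$
Consequently,
$$2n_D(b)\le\sigma_D(\theta)\le2n_\nu((1+\varepsilon)^2b)+CE,$$
$$2n_\nu(b)\le\sigma_\nu(\theta)+CE\le2n_D((1+\varepsilon)^2b)+CE.\qquad∎$$

## 4. The upper bound on the gap

In a window of width about $\lambda_0/d$ at $\lambda_0$, Proposition 7 has an error of order $d\log d$. We show that such a window always contains at least $cd^2$ Dirichlet eigenvalues. The proof starts from plane-wave multiples of the ground state, a known family of trial functions (cf. [7]).

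**Lemma 8.**

(i) For every $b>0$, $N_D(\lambda_0+b)\ge\frac1{12}\sqrt{b/(d\lambda_0)}$.

(ii) If $d\ge1024$, then $N_D\big((1+10^4/d)\lambda_0\big)\ge d^2/20$.

*Proof.* Let $\phi$ be a real ground state with $\|\phi\|_2=1$, extended by zero. Then $\int|\nabla(\phi^2)|\le2\sqrt{\lambda_0}$. Let $\Gamma$ be the standard Gaussian measure on $\mathbb R^d$. For $\sigma>0$ put $e_x(\xi)=e^{i\sigma\xi\cdot x}$.

The function $x\mapsto\phi(x)e_x(\xi)$ has Dirichlet energy $\lambda_0+\sigma^2|\xi|^2$, whose $\Gamma$-mean is $\lambda_0+\sigma^2d$. Let $\Pi$ be the spectral projection of $H$ on $[\lambda_0,\lambda_0+2\sigma^2d]$, and let $N$ be its rank. Let $S:L^2(D)\to L^2(\Gamma)$ have kernel $\phi(x)e_x(\xi)$. Markov's inequality for $H-\lambda_0$ gives
$$\|S\Pi\|_{\rm HS}^2\ge\tfrac12.\tag{8}$$

(i) By (8), $\frac14\le N\|S^*S\|_{\rm HS}^2$. The first-coordinate marginal of $\phi^2$ has density at most $\frac12\int|\partial_1(\phi^2)|\le\sqrt{\lambda_0}$. Thus
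$$\|S^*S\|^2_{\rm HS}=\iint\phi(x)^2\phi(y)^2e^{-\sigma^2|x-y|^2}\,dx\,dy\le\sqrt{\pi\lambda_0}/\sigma .$$
Take $2\sigma^2d=b$.

(ii) Let $P$ be the orthogonal projection onto the range of $S\Pi$. Its rank is at most $N$. For a polynomial $v(\xi)$ of norm one in $L^2(\Gamma)$, put
$$h_v(x)=\|P(ve_x)\|^2_{L^2(\Gamma)},\qquad I(v)=\int h_v\phi^2\,dx .$$
Then $I(1)=\|PS\|^2_{\rm HS}\ge\frac12$ by (8).

Let $n=\lfloor d/2\rfloor$ and $\sigma=32\sqrt{\lambda_0}/n$. Suppose that $J$ is a set of $n$ coordinates on which $v$ does not depend. The vectors $\xi_jve_x$, $j\in J$, are orthonormal, so Bessel's inequality gives $|\nabla_Jh_v|\le2\sigma$. Differentiating again,
$$\frac{\Delta_Jh_v}{2\sigma^2}=\sum_{j\in J}h_{\xi_jv}-nh_v-\operatorname{Re}\big\langle(|\xi_J|^2-n)ve_x,\,P(ve_x)\big\rangle .$$
The last term has modulus at most $\sqrt{2n}$. Integration by parts gives $|\int\phi^2\Delta_Jh_v|\le4\sigma\sqrt{\lambda_0}$. Hence
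$$\frac1n\sum_{j\in J}I(\xi_jv)\ge I(v)-\sqrt{\frac2n}-\frac{2\sqrt{\lambda_0}}{\sigma n}\ge I(v)-\frac18 .$$

Apply this twice, with disjoint sets $J$ and $J'$, to get
$$\sum_{j\in J,\ l\in J'}I(\xi_j\xi_l)\ge n^2/4 .$$
For each $x$ the vectors $\xi_j\xi_le_x$ are orthonormal, so this sum is at most $\operatorname{rank}P$. Thus $N\ge n^2/4\ge d^2/20$. Finally, $2\sigma^2d\le10^4\lambda_0/d$. ∎

**Proof of the upper bound in (2).** Apply Proposition 7 with $a=\lambda_0$ and $\varepsilon=\frac14$. It produces a nonzero eigenvalue with $|z-\lambda_0|\le2b$ as soon as
$$N_D(\lambda_0+b)>Cd\log\big(2d(1+\lambda_0/b)\big).$$
By Lemma 8(ii), this holds with $b=10^4\lambda_0/d$ once $d$ exceeds an absolute constant $d_0$. For $d\le d_0$, Lemma 8(i) shows that it holds when $b$ is a large absolute multiple of $\lambda_0$. In both cases $|z-\lambda_0|\le C\lambda_0/d$. ∎

## 5. The lower bound on the gap

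By (4), an eigenvalue near the imaginary axis would force $\tau$ to be concentrated near a lattice. The next lemma rules this out at every scale. For $y>0$, write $\psi_y(t)=\min(1,y^2t^2)$.

**Lemma 9.** $E_\nu[1-\cos y\tau]\ge E_\nu\psi_y(\tau)/(144d)$.

*Proof.* By scaling, assume $y=1$. Put $s=(2d)^{-1/2}$ and $W=2\pi\mathbb Z+(-s/2,s/2)$, and let
$$p=P_\nu(\tau>1),\qquad\beta=P_\nu(\tau>1,\ \tau\notin W).$$
The relative entropy of $k_{1+s}$ with respect to $k_1$ is $\frac d2(s-\log(1+s))\le ds^2/4$. Pinsker's inequality therefore gives
$$\|k_{1+s}-k_1\|_1\le\tfrac12.\tag{9}$$

Let $\nu_t=P_\nu(X_t\in\cdot,\ \tau>t)$. Then $\nu_{1+t}\le\nu_1*k_t$. For $t\le2$ the difference has mass at most $\beta$, because $(1,3]$ does not meet $W$. Hence
$$\|\nu_2-\nu_{2+s}\|_1\le2\beta+p/2 .$$

Test this against $v(x)=P_x(2+\tau\in W)$. The Markov property gives $\nu_2(v)=p-\beta$. Since $W$ and $W+s$ are disjoint, it also gives
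$$\nu_{2+s}(v)=P_\nu(\tau>2+s,\ \tau-s\in W)\le\beta .$$
So $p-2\beta\le2\beta+p/2$, that is, $\beta\ge p/8$.

To finish, note that $1-\cos t\ge s^2/9=1/(18d)$ off $W$, and $1-\cos t\ge t^2/3$ on $[0,1]$. ∎

**Proof of the lower bound in (2).** We first show that, for $0\le a\le1/(4T)$,
$$E_\nu[(e^{a\tau}-1)\psi_y(\tau)]\le CaT\,E_\nu\psi_y(\tau).\tag{10}$$
On $\{\tau\le T\}$, use $e^{a\tau}-1\le2aT$. On $\{\tau>T\}$, the integrand is at most
$$a\tau e^{a\tau}(\tau/T)^2\psi_y(T)\le CaT\,\psi_y(T)\,e^{\tau/2T}.$$
We have $E_xe^{\tau/2T}=\sum_n(2T)^{-n}G^n1(x)\le2$. So the Markov property at time $T$ bounds this contribution by $CaT\psi_y(T)P_\nu(\tau>T)$. Since $\psi_y$ is nondecreasing, (10) follows.

By the second mean value theorem,
$$\Big|y\int_0^\tau(e^{at}-1)\sin yt\,dt\Big|\le2(e^{a\tau}-1)\psi_y(\tau).$$
Let $a_0=c/(dT)$ with $c$ small, so that in particular $a_0\le\lambda_0/4$. Combining (4), Lemma 9 and (10) gives
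$$y\operatorname{Im}u(a+iy)\ge\frac{E_\nu\psi_y(\tau)}{288d}>0\qquad(0\le a\le a_0,\ y>0).\tag{11}$$
By conjugation symmetry and (4), $u$ has no zeros in $\operatorname{Re}z\le a_0$. Lemma 5 then gives $\gamma(\nu)\ge c/(dT)$.

Van den Berg and Carroll [8] proved that $\lambda_0T\le4+3d\log2$ for every open set with $\lambda_0>0$. Hence $\gamma(\nu)\ge a_0\ge c\lambda_0/d^2$. ∎

**Optimality.** For the upper bound, take a cube and let $\nu$ have density proportional to the ground state. Then $u(z)=(\lambda_0-z)^{-1}$, so $\gamma=\lambda_1=(1+3/d)\lambda_0$.

For the lower bound, take the unit ball and $\nu=\delta_0$. Let $j_n$ be the positive zeros of $J_{d/2-1}$. The Bessel product formula and Rayleigh's sums [9, Chapter XV] give, for large $d$,
$$E_0e^{z\tau}=\prod_n(1-z/j_n^2)^{-1},\qquad\sum j_n^{-2}=\frac1{2d},\qquad\sum j_n^{-4}=\frac1{2d^2(d+2)}.$$
Also $\lambda_0=j_1^2>(d/2-1)^2$. Put $z=2d\zeta$. Uniformly for $|\zeta|\le10$,
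$$-\sum_n\log(1-z/j_n^2)=\zeta+\frac{\zeta^2}{d+2}+O(d^{-2}).$$
By Rouché's theorem, this equals $2\pi i$ at a point $\zeta=2\pi i+4\pi^2/d+O(d^{-2})$. By (4), there is thus an eigenvalue $8\pi^2+4\pi id+O(1/d)$. Therefore $\gamma/\lambda_0\le(32\pi^2+o(1))/d^2$. ∎

## 6. Mixing and variable coefficients

**Proof of (3).** It suffices to consider $g\in C_b(D)$. For $\operatorname{Re}z<0$, summing over the restarts gives
$$\int_0^\infty e^{zt}Q_tg\,dt=\mathcal R(z)g:=R(z)g-\big(1+zR(z)1\big)\frac{\nu(R(z)g)}{zu(z)} .$$
Substitution in the definition of $A$ shows that $\mathcal R(z)=(A-z)^{-1}$. Hence an eigenfunction $f$ with eigenvalue $z_1\ne0$ satisfies $Q_tf=e^{-z_1t}f$ and $\mu(f)=0$. The left inequality in (3) now follows from (2).

For the right inequality, let $0\le a\le a_0$ and $y>0$. The quantity $y\int_0^\tau e^{at}\cos yt\,dt$ is at least $y\tau/2$ when $y\tau\le1$, and is always at least $-2e^{a\tau}$. By (10),
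$$y\operatorname{Re}u(a+iy)\ge\tfrac12E_\nu\min(1,y\tau)-5E_\nu\psi_y(\tau).$$
Also $E_\nu\min(1,y\tau)\ge E_\nu(1-e^{-y\tau})=yu(-y)$. Together with (11), this gives
$$|u(a+iy)|\ge c_d\,u(-|y|).\tag{12}$$
By symmetry and continuity, (12) holds for all real $y$.

By (5) and Lemma 6, $|u|\le C_du(-|y|)$ on the disc $|z-iy|\le|y|/2$. Cauchy's estimate therefore extends (12) to $|a|\le\vartheta|y|$, for some small $\vartheta=\vartheta(d)>0$.

In both regions, $\operatorname{dist}(z,\operatorname{spec}H)\ge|z|/2$. Lemma 6, (12), and (5) with $z_0=-|y|$ give $\|\mathcal R(z)\|\le C_d/|z|$ there.

Now move the Laplace inversion contour from $\operatorname{Re}z=-1$ to
$$\mathcal C=\{z:\operatorname{Re}z=\max(a_0,\vartheta|\operatorname{Im}z|)\}.$$
The only pole crossed is $0$, where $\mathcal R(z)g$ has residue $-\mu(g)$. For $t\ge1/a_0$ we obtain
$$|Q_tg(x)-\mu(g)|\le C_d\|g\|\int_{\mathcal C}e^{-t\operatorname{Re}z}\frac{|dz|}{|z|}\le C_de^{-a_0t}\|g\|.$$
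The inversion is valid for almost every $t$ by Plancherel's theorem, and the bound extends to all such $t$ by right-continuity. For $t\le1/a_0$ the final bound is trivial. This completes the proof of Theorem 1. ∎

**Proof of Theorem 4.** The class of operators is invariant under dilations. The heat kernel of $L$ on $\mathbb R^d$ is conservative and dominates the killed kernel. It satisfies Aronson's bound and its time-derivative version [10]:
$$k_t(x,y)+t|\partial_tk_t(x,y)|\le Ct^{-d/2}e^{-c|x-y|^2/t}.$$
In this proof, all constants depend on $d$ and $\kappa$. The preceding arguments change as follows.

- Lemma 6 holds with the bound $C\delta^{-1}(s/\delta)^{d/2}$, by the same proof with $\alpha=c\delta$.
- Proposition 7 then holds with $M=C\log(2+a/b)$, which gives Theorem 2.
- By min–max, each Dirichlet eigenvalue is within a factor $\kappa^2$ of the corresponding one for $-\Delta$. So Lemma 8(i) shows that $N_D(r\lambda_0)\to\infty$ as $r\to\infty$, uniformly in $D$ and $L$. Proposition 7 gives $\gamma\le C\lambda_0$.
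- The derivative bound gives (9), uniformly in the starting point, for a small $s=s(d,\kappa)$. Section 5 then gives $\gamma\ge c/T$. Lemma 6 with $z=0$ and $s=\delta=\lambda_0$ gives $T\le C/\lambda_0$. ∎

## 7. Proof of Theorem 3

We realize $Z$ first with a finite matrix, then with a Schrödinger operator on an interval, and finally with a thin tube.

### A stability lemma

A *model* consists of a nondecreasing sequence $\omega_j\to\infty$ in $\mathbb R\cup\{\infty\}$ and a real sequence $(a_j)\in\ell^1$. We require $\sum a_j\ne0$, and $a_j=0$ when $\omega_j=\infty$. Put
$$U(\zeta)=\sum_j\frac{a_j}{\omega_j-\zeta}.$$
Call $\zeta$ a *root* of the model, of multiplicity $\operatorname{ord}_\zeta U+\#\{j:\omega_j=\zeta\}$, when this number is positive.

Suppose that $\nu$ has an $L^2$ density, and let $\phi_j$ be orthonormal real Dirichlet eigenfunctions. By Lemma 5, the nonzero eigenvalues of (1) are the roots of the model $\omega_j=\lambda_j$, $a_j=\nu(\phi_j)\int\phi_j$.

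**Lemma 10.** Suppose that a sequence of models converges to a model, in the sense that each $\omega_j$ converges and $(a_j)$ converges in $\ell^1$. Suppose that the limit has no root and no $\omega_j$ on the line $\operatorname{Re}\zeta=K$. Then the roots in $\operatorname{Re}\zeta<K$ converge to those of the limit, with multiplicity.

*Proof.* For large $|\zeta|$ with $\operatorname{Re}\zeta\le K$, we have $|\zeta/(\omega_j-\zeta)|\le2$, uniformly in $j$ and along the sequence. This ratio tends to $-1$ as $|\zeta|\to\infty$ when $\omega_j$ stays bounded. By $\ell^1$ convergence, $\zeta U(\zeta)$ is therefore close to $-\sum a_j\ne0$ in this half-plane outside a fixed disc, for all late terms of the sequence.

Inside the disc, $U$ converges locally uniformly away from the limiting $\omega_j$. Apply the argument principle to the boundary of the truncated half-plane and to small circles around the limiting roots. ∎

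We will always have $a_j=\alpha_j\beta_j$. By Cauchy–Schwarz, $(a_j)$ converges in $\ell^1$ provided that:

- $\alpha_j$ and $\beta_j$ converge for each $j$ whose limiting $\omega_j$ is finite;
- $\sum_j\alpha_j^2$ converges to the sum of the squared limits over those $j$;
- $\sum_j\beta_j^2$ stays bounded.

We may assume that $\eta<K$.

### Step 1: a finite matrix

The real monic polynomial $p(s)=\prod_{\zeta\in Z}(s+\zeta)$ is positive on $[0,\infty)$. By the Poincaré–Pólya theorem [11, Theorem 56], all coefficients of
$$\mathcal P(s)=p(s)(s+K+2)^N$$
are strictly positive when $N$ is large. Fix such an $N$ with $n:=1+\deg\mathcal P>k$.

Let $J_i$ be the $i\times i$ tridiagonal matrix with $2$ on the diagonal and $-1$ beside it. For $m>0$, put $E_i(\zeta)=\det(J_i-m\zeta)$ and $E_0=1$. As $m\to\infty$, the polynomial $m^{-i}E_i(\zeta)$ tends to $(-\zeta)^i$ coefficientwise. So for large $m$ we can write
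$$\mathcal P(-\zeta)=\sum_{l=1}^ng_lE_{n-l}(\zeta)\qquad\text{with all }g_l>0 .$$
Fix such an $m$ with $4/m<\eta/4$. Cramer's rule gives
$$U_0(\zeta):=\big((J_n-m\zeta)^{-1}g\big)_1=\mathcal P(-\zeta)/E_n(\zeta).$$

The eigenvalues $\omega_0,\dots,\omega_{n-1}$ of $J_n/m$ are simple and lie in $(0,\eta/4)$. Normalize the eigenvectors by $m\sum_le_j(l)^2=1$, and set $\omega_j=\infty$ for $j\ge n$. Then $U_0$ is the function of the model with
$$\alpha_j=e_j(1),\qquad\beta_j=\sum_lg_le_j(l).$$
Here $\sum\alpha_j^2=1/m$ and $\sum\alpha_j\beta_j=g_1/m>0$. The roots are exactly the points of $Z$ and the $N$-fold root $K+2$.

### Step 2: an interval

Fix $0\le B\in C_c^\infty(-1,1)$ with $\int B=1$. Choose $t_l>0$ so that $m^{3/4}t_l^{1/4}\int B^{3/4}=g_l$. On $[0,n+1]$ define
$$\rho(y)=\varepsilon^2+\sum_{l=1}^n\frac m{\varepsilon t_l}B\Big(\frac{y-l}{\varepsilon t_l}\Big).$$
As $\varepsilon\to0$,
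$$\rho\,dy\rightharpoonup m\sum_l\delta_l,\qquad\varepsilon^{-1/4}\rho^{3/4}dy\rightharpoonup\sum_lg_l\delta_l,\qquad\varepsilon^{-1/2}\int\rho^{1/2}\,dy=O(1).\tag{13}$$

Consider the Dirichlet problem $-v_j''=\omega_j\rho v_j$, normalized by $\int v_j^2\rho=1$. The unit ball of $H_0^1(0,n+1)$ is compact in $C[0,n+1]$. So the forms $\int\rho|v|^2$ converge in norm on $H^1_0$ to $m\sum_l|v(l)|^2$.

It follows that the first $n$ eigenvalues converge to those of Step 1 and the others tend to infinity. With suitable signs, $v_j$ converges uniformly, for $j<n$, to the piecewise linear interpolation of $e_j$.

Fix $0\le w\in C_c^\infty(\frac12,\frac32)$ with $w(1)=1/m$, and put
$$\alpha_j=\int wv_j\rho\,dy,\qquad\beta_j=\varepsilon^{-1/4}\int v_j\rho^{3/4}\,dy .$$
For $j<n$ these converge to the coefficients of Step 1. By Parseval's identity and (13),
$$\sum\alpha_j^2=\int w^2\rho\to1/m,\qquad\sum\beta_j^2=\varepsilon^{-1/2}\int\rho^{1/2}=O(1).$$
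Apply Lemma 10 with $K+1$ in place of $K$. We can then fix $\varepsilon$ so that the roots in $\operatorname{Re}\zeta<K$ match $Z$ within $\eta/4$, and $0<\omega_0\le\omega_k<\eta/4$. We can also ensure that no root and no $\omega_j$ lies on $\operatorname{Re}\zeta=K$.

Now make the Liouville substitution $x=\int_0^y\rho^{1/2}$, $f=\rho^{1/4}v$. It unitarily transforms the problem into the Dirichlet problem for
$$S=-d^2/dx^2+V(x)$$
on an interval $(0,\ell)$, with $V\in C^\infty[0,\ell]$. Write $f_j=\rho^{1/4}v_j$ and $F=\rho^{1/4}w\ge0$. Then
$$\alpha_j=\int Ff_j\,dx,\qquad\beta_j=\varepsilon^{-1/4}\int f_j\,dx.\tag{14}$$

### Step 3: a thin tube

This is a standard type of dimension reduction (cf. [12]); we include the proof. Let $\mathbb B$ be the unit ball of $\mathbb R^{d-1}$. Let $\Lambda$ be its first Dirichlet eigenvalue and $\chi>0$ its normalized ground state. For small $h>0$ put
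$$r(x)=\big(1+h^2V(x)/\Lambda\big)^{-1/2}.$$
Take the tube $\{0<x<\ell,\ |x'|<hr(x)\}$ and round off its edges within distance $h$ of the two ends. This gives a smooth subdomain $D_h$ diffeomorphic to a ball.

Define an isometry from $L^2(D_h)$ into $L^2(\Omega)$, where $\Omega=(0,\ell)\times\mathbb B$, by
$$\Phi(x,\xi)=(\mathcal Uf)(x,\xi)=(hr)^{(d-1)/2}f(x,hr\xi),$$
extending $f$ by zero. The quadratic form of $H-\Lambda/h^2$ becomes
$$q_h(\Phi)=\int_\Omega\Big|\partial_x\Phi-\frac{r'}r\Big(\xi\cdot\nabla_\xi\Phi+\frac{d-1}2\Phi\Big)\Big|^2+\frac{|\nabla_\xi\Phi|^2-\Lambda|\Phi|^2}{h^2r^2}+V|\Phi|^2 .$$
Here $r'/r=O(h^2)$, and the middle term has nonnegative integral over each cross-section. Two facts follow.

(a) For $f\in C_c^\infty(0,\ell)$, $q_h(f\otimes\chi)\to\int|f'|^2+V|f|^2$.

(b) If $\|\Phi_h\|_2$ and $q_h(\Phi_h)$ are bounded, then $\Phi_h$ is bounded in $H_0^1(\Omega)$, and its component orthogonal to $\chi$ tends to zero. So a subsequence converges in $L^2$ to some $f\otimes\chi$, with $f\in H_0^1(0,\ell)$ and $\int|f'|^2+V|f|^2\le\liminf q_h(\Phi_h)$.

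Put $\omega_j^h=\lambda_j(D_h)-\Lambda/h^2$. By (a) and min–max, $\limsup\omega_j^h\le\omega_j$. Apply (b) to the orthonormal eigenfunctions $\phi_j$, inductively in $j$. Since $S$ has simple spectrum, this gives, with suitable signs,
$$\omega_j^h\to\omega_j,\qquad\mathcal U\phi_j\to f_j\otimes\chi\quad\text{in }L^2(\Omega).\tag{15}$$

Let $\nu$ have density proportional to $\mathcal U^{-1}(F\otimes\chi)$, which is smooth and nonnegative. Up to a constant factor, $u(\Lambda/h^2+\zeta)$ is the function of the model with sequence $\omega^h_j$ and coefficients
$$\alpha_j^h=\langle F\otimes\chi,\mathcal U\phi_j\rangle,\qquad\beta_j^h=\langle r^{(d-1)/2},\mathcal U\phi_j\rangle .$$
By (15), these converge to the coefficients (14), up to a common positive factor in the $\beta_j$. Also $\sum(\alpha_j^h)^2=\|F\|_2^2$, and $\sum(\beta_j^h)^2$ is bounded.

So Lemma 10 applies. For small $h$, the roots in $\operatorname{Re}\zeta<K$ match $Z$ within $\eta/2$, and $0<\omega_0^h\le\omega_k^h<\eta/4$. The nonzero eigenvalues are the numbers $\lambda_0-\omega_0^h+\zeta$, where $\zeta$ runs over the roots. To allow for the small shift $\omega_0^h$, run the construction with $K+\eta$ in place of $K$, having first reduced $\eta$ so that $\operatorname{Re}\zeta+\eta<K$ on $Z$. This proves the two listed assertions.

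### Step 4: a point mass

Suppose that $\zeta_*\in Z$ has negative real part. Let $\mathcal D$ be a small closed disc about $\zeta_*$ in the open left half-plane. The function $U_0$ is holomorphic on $\mathcal D$ and vanishes at $\zeta_*$.

By (13), the Dirichlet solution of $-v''-\zeta\rho v=\varepsilon^{-1/4}\rho^{3/4}$ satisfies $v(1)\to U_0(\zeta)$, uniformly on $\mathcal D$. Choose $\varepsilon$ small enough in Step 2. Hurwitz's theorem then shows that
$$\zeta\mapsto\big((S-\zeta)^{-1}1\big)(x)$$
has an isolated zero inside $\mathcal D$ for all $x$ in some open interval $I$.

Next, (15) and the eigenfunction expansion give
$$r(x)^{(d-1)/2}\big(R(\Lambda/h^2+\zeta)1\big)(x,hr\xi)\longrightarrow\Big(\int\chi\Big)\chi(\xi)\big((S-\zeta)^{-1}1\big)(x)$$
in $L^2(\Omega)$, uniformly for $\zeta\in\mathcal D$. The tails of the expansion are uniformly small because $(\beta_j^h)$ is bounded in $\ell^2$ and $\omega_j\to\infty$.

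By Fubini's theorem, along a subsequence and for almost every $(x,\xi)$, this convergence holds in $L^2(\mathcal D)$ as a function of $\zeta$. The functions are holomorphic, so the convergence is locally uniform inside $\mathcal D$.

Choose such a point with $x\in I$, and let $\nu$ be the point mass at $(x,hr(x)\xi)$. For small $h$ in the subsequence, Hurwitz's theorem gives a zero of $u$ with real part less than $\Lambda/h^2<\lambda_0$. By Lemma 5, $\gamma(\nu)<\lambda_0$. ∎

## References

1. I. Ben-Ari and R. G. Pinsky, *Spectral analysis of a family of second-order elliptic operators with nonlocal boundary condition indexed by a probability measure*, J. Funct. Anal. 251 (2007), 122–140.
2. Y. Leung, W. Li and Rakesh, *Spectral analysis of Brownian motion with jump boundary*, Proc. Amer. Math. Soc. 136 (2008), 4427–4436.
3. M. Kolb and A. Wübker, *On the spectral gap of Brownian motion with jump boundary*, Electron. J. Probab. 16 (2011), 1214–1237.
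4. M. Kolb and A. Wübker, *Spectral analysis of diffusions with jump boundary*, J. Funct. Anal. 261 (2011), 1992–2012.
5. D. Krejčiřík, V. Lotoreichik, K. Pankrashkin and M. Tušek, *Spectral analysis of the multi-dimensional diffusion operator with random jumps from the boundary*, J. Evol. Equ. 21 (2021); arXiv:2006.14392.
6. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
7. L. Hermi, *Two new Weyl-type bounds for the Dirichlet Laplacian*, Trans. Amer. Math. Soc. 360 (2008); arXiv:0711.4067.
8. M. van den Berg and T. Carroll, *Hardy inequality and $L^p$ estimates for the torsion function*, Bull. London Math. Soc. 41 (2009), 980–986.
9. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge, 1944.
10. L. Saloff-Coste, *Uniformly elliptic operators on Riemannian manifolds*, J. Differential Geom. 36 (1992), 417–450.
11. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge, 1952.
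12. L. Friedlander and M. Solomyak, *On the spectrum of the Dirichlet Laplacian in a narrow strip*, Israel J. Math. 170 (2009), 337–354.
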